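# Two graphs and a fold: a short proof of the Hadamard–Stoker theorem in Killing submersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar and de Oliveira proved that a complete connected surface with principal curvatures greater than $|\tau|$ in a Killing submersion over a strict Hadamard surface is properly embedded. It is a sphere, a graph over a convex domain, or a plane with a simple end. We give a short, self-contained proof. Each component of the set where the tangent plane is not vertical is a graph over a convex domain. The height difference of two adjacent components is strictly concave, and this forces them to close up to the whole surface.

## 1. Introduction

Let $(B,g)$ be a complete simply connected surface whose curvature $\kappa$ is bounded above by a negative constant. Let $\pi:M^3\to B$ be a Riemannian submersion whose fibres are the trajectories of a unit Killing field $\xi$. As in [EO, §2.3], the fibres are complete and of infinite length. (Circle fibres must be excluded: a small sphere in $\mathbb H^2\times\mathbb R$ intersects itself in the quotient by a short vertical translation.) A global section and the flow of $\xi$ give
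$$M=B\times\mathbb R,\qquad \xi=\partial_z,\qquad \langle\,,\rangle=g+(dz+\omega)^2,$$
where $\omega$ is a $1$-form on $B$. A *Killing graph* is a graph $z=u(x)$.

The endomorphism $\bar\nabla\xi$ is skew-symmetric with values orthogonal to $\xi$. Hence $\bar\nabla_X\xi=\tau\,X\wedge\xi$ for a function $\tau$.

A surface $\Sigma\subset M$ has a *simple end* if $\pi(\Sigma)$ has exactly one accumulation point $\theta_0$ in the ideal boundary of $B$, and $\Sigma\cap\pi^{-1}(\alpha)$ is compact or empty for every complete geodesic $\alpha$ with neither endpoint at $\theta_0$.

**Theorem** ([EO, Theorem 3.3]). *Let $f:\Sigma\to M$ be a complete connected immersed surface whose principal curvatures, with respect to a unit normal $N$, satisfy $k_1,k_2>|\tau|$ at every point. Then $f$ is a proper embedding, and $\Sigma$ is homeomorphic to $\mathbb S^2$ or $\mathbb R^2$. In the latter case, $\Sigma$ has a simple end or is a Killing graph over a convex domain of $B$.*

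### Previous results

The Euclidean model is due to Hadamard [H] and Stoker [S]. Espinar, Gálvez and Rosenberg [EGR] proved the theorem for $\mathbb H^2\times\mathbb R$, and Espinar and de Oliveira [EO] proved it as stated. Espinar and Rosenberg [ER, Theorem 3.10] allowed $\kappa\le0$, without the conclusion about the simple end. De Oliveira and Schweitzer [OS] treated $\mathbb H^n\times\mathbb R$.

All four of these papers sweep $\Sigma$ by vertical planes and follow a component of the intersection. That component may stay compact, shrink to a point, drift to infinity, or become noncompact. The last two possibilities require further sweeps, and the proof in [EO] uses five families of planes in all. A different, Morse-theoretic argument of de Lima [L] applies to products of $\mathbb R$ with a Hadamard manifold of dimension at least three, when the height function has a critical point.

### What is new

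The contribution is the proof. It uses no sweep and no analysis of degenerating sections. We show directly that $\Sigma$ is either one graph, or two graphs over the same convex domain joined along its boundary. In the second case a single argument gives embeddedness, properness, the topology and the simple end, for compact and noncompact surfaces together.

The proof uses only textbook Riemannian geometry and the Arzelà–Ascoli theorem. It invokes no lemma of [EO] and no Hadamard–Stoker type theorem. With the small changes in Section 6, it also gives the results of [ER] and [OS] quoted above.

Several ingredients have precedents. Lemma 1 is a signed form of the comparison in [EO, Proposition 3.1]. Lemma 2(b) is Whitney's normal form for a fold [W]. Lemma 3(a) is a continuation argument in the style of Tietze and Nakajima. Limits of lifted segments, and the strict convexity of the boundary of $\pi(\Sigma)$, also appear within the sweeping proof of [OS].

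### Notation

Put $P=\pi\circ f$ and $\nu=\langle N,\xi\rangle$. A *fold point* is a zero of $\nu$, and a *sheet* is a component of $\{\nu\ne0\}$. The map $P$ is a local diffeomorphism on each sheet, and the boundary of a sheet consists of fold points. A *lift* of a path $\gamma$ in $B$ is a continuous path $c$ in $\Sigma$ with $P\circ c=\gamma$. We write $[x,y]$ for the geodesic segment in $B$ from $x$ to $y$.

## 2. Local facts

The curvature hypothesis on $\Sigma$ enters only through the following inequality.

**Lemma 1.** *Let $c$ be a regular curve in $\Sigma$. Let $\gamma=P\circ c$, with covariant acceleration $\gamma''$, and let $a=\langle c',\xi\rangle=(z\circ c)'+\omega(\gamma')$. Then*
$$\langle\gamma'',\pi_*N\rangle+\nu\,a'>0. \tag{1}$$
*In particular, $\nu a'>0$ if $\gamma$ is a geodesic.*

*Proof.* Let a tilde denote horizontal lift to $M$. For vector fields $Y,Z$ on $B$, O'Neill's formula [ON] says that $\bar\nabla_{\tilde Y}\tilde Z-\widetilde{\nabla_YZ}$ is half the vertical part of $[\tilde Y,\tilde Z]$, so it is skew in $Y,Z$. Also $\bar\nabla_\xi\tilde Y=\bar\nabla_{\tilde Y}\xi$, because $[\xi,\tilde Y]=0$, and $\bar\nabla_\xi\xi=0$.

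Write $c'=X+a\xi$ with $X$ horizontal. Expanding $X$ in a lifted frame gives
$$\bar\nabla_{c'}c'=\widetilde{\gamma''}+a'\xi+2a\bar\nabla_X\xi .$$
Take the inner product with $N$. The left side gives $II(c',c')>|\tau|(|X|^2+a^2)$. The last term on the right gives at most $2|\tau||a||X|\le|\tau|(|X|^2+a^2)$. This proves (1). ∎

**Lemma 2.** *Let $q$ be a fold point.*

*(a) No lift of a nonconstant geodesic passes through $q$ at an interior time.*

*(b) There are coordinates $(s,t)\in(-\delta,\delta)^2$ centred at $q$ on a neighbourhood $W\subset\Sigma$, and coordinates on $B$ near $P(q)$, in which $P(s,t)=(s,t^2)$. On $W$, the height $z$ is strictly increasing in $t$, and $\nu$ has the sign of $-t$.*

*Proof.* The vector $N(q)$ is horizontal. Take normal coordinates $(s,r)$ at $P(q)$ with $\partial_r=\pi_*N(q)$ at the origin. Then $T_q\Sigma=\ker dr$, so a neighbourhood of $q$ is a graph $r=F(s,z)$, with $F=0$ and $dF=0$ at $q$. For any regular curve with $c(0)=q$, (1) gives
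$$(F\circ c)''(0)=\langle\gamma''(0),\pi_*N(q)\rangle>0 .$$
Thus the Hessian of $F$ at $q$ is positive definite, and $r>0$ on a punctured neighbourhood of $q$ in $\Sigma$.

(a) Along such a lift, with $c(0)=q$, the coordinate $r$ would be a linear function of time that is positive at all small nonzero times. This is impossible.

(b) Since $F_{zz}>0$ near $q$, the equation $F_z=0$ defines a smooth curve $z=\zeta(s)$. Taylor's formula gives $F=\varphi(s)+(z-\zeta(s))^2G(s,z)$ with $G$ smooth and positive. Put $t=(z-\zeta(s))\sqrt G$, so that $t_z>0$ near $q$. In the coordinates $(s,r-\varphi(s))$ on $B$ we have $P(s,t)=(s,t^2)$. Finally, $N$ is a positive multiple of the gradient of $r-F$, so $\nu$ has the sign of $-F_z=-2t\,t_z$. ∎

By (b), $P$ is locally at most two-to-one. In particular, **the fibres of $P$ are discrete**.

## 3. Every sheet is a graph

**Lemma 3.** *Let $U$ be a sheet, and let $\pm$ be the sign of $\nu$ on $U$.*

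*(a) $P$ maps $U$ diffeomorphically onto a convex open set $\Omega\subset B$.*

*(b) Let $\sigma:\Omega\to U$ be the inverse map and $u=z\circ\sigma$. For each $p\in\Sigma$ there is a continuous function $C$, defined on all of $B$, such that*
$$d_\Sigma(p,\sigma(x))\le C(x)\pm u(x)\qquad(x\in\Omega). \tag{2}$$

*Proof.* (a) Fix $p\in U$ and put $o=P(p)$. Let $V$ be the set of $q\in U$ that are joined to $p$ by a lift of $[o,P(q)]$ lying in $U$. Thus $V$ is the image of the exponential map $\operatorname{Exp}_p$ of the metric $P^*g$ on $U$. This map is defined on an open subset of $T_pU$ and satisfies $P\circ\operatorname{Exp}_p=\exp_o\circ\,dP_p$. Since $\exp_o$ is a diffeomorphism, $V$ is open and $P$ is injective on $V$.

We show that $V$ is closed in $U$. Let $q_k\in V$ converge to $q\in U$, and let $c_k:[0,1]\to U$ be the corresponding lifts of $\gamma_k=[o,P(q_k)]$. In the induced metric of $\Sigma$,
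$$|c_k'|^2=|\gamma_k'|^2+a_k^2 .$$
The first term is constant and $a_k$ is monotone by Lemma 1, so **the speed of $c_k$ is greatest at an endpoint**. The speeds at the endpoints are bounded independently of $k$, because $dP$ is invertible at $p$ and at $q$.

By completeness and Arzelà–Ascoli, a subsequence of the $c_k$ converges to a lift of $[o,P(q)]$ that joins $p$ to $q$ in $\overline U$. If the segment is constant, so is the lift, since the fibres of $P$ are discrete. Otherwise the lift contains no fold point, by Lemma 2(a). In both cases it lies in $U$, so $q\in V$.

Hence $V=U$. So $P$ is injective on $U$, and $P(U)$ is star-shaped about $P(p)$. Since $p$ was arbitrary, $P(U)$ is convex.

(b) By the triangle inequality we may assume that $p=\sigma(o)\in U$. Let $\gamma:[0,1]\to\Omega$ be the segment $[o,x]$, and let $c=\sigma\circ\gamma$. Since $\pm a$ is nondecreasing, $|a|\le\pm a+2|a(0)|$. Therefore
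$$|c'|\le|\gamma'|+|a|\le\pm a+3|c'(0)| .$$
Integrating, and using $a=(u\circ\gamma)'+\omega(\gamma')$, we get
$$d_\Sigma(p,\sigma(x))\le\pm u(x)+\Big(3\,|d\sigma_o(\exp_o^{-1}x)|\mp u(o)\pm\int_{[o,x]}\omega\Big).$$
The expression in parentheses is defined and continuous for all $x\in B$. ∎

## 4. Convex sets in the base

The following facts are standard, and we include their proofs for completeness. Let $D\subset B$ be nonempty, open and convex, and fix $o\in D$. Use $\exp_o$ to identify $B$ with $T_oB$. The ideal boundary is then the circle $S^1$ bounding the closed unit disc $\Delta\subset T_oB$. Let $A\subset S^1$ be the set of ideal accumulation points of $\overline D$.

**Lemma 4.** *(a) The pair $(\overline D,\partial D)$ is homeomorphic to $(\Delta\setminus A,\ S^1\setminus A)$.*

*(b) If $\overline D$ contains no complete geodesic, then $A$ has at most one point.*

*Proof.* (a) If $y\in\overline D$, every interior point $x$ of $[o,y]$ lies in $D$. Indeed, take $y_k\in D$ tending to $y$. The segments $[y_k,x]$ can be prolonged beyond $x$ to points tending to $o$, and these points eventually lie in $D$.

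Put $\rho(v)=\sup\{\lambda:\lambda v\in D\}\in(0,\infty]$ for $v\in S^1$. By the preceding remark, for $0\le\lambda<\infty$,
$$\lambda v\in D\iff\lambda<\rho(v),\qquad \lambda v\in\overline D\iff\lambda\le\rho(v).$$
Since $D$ is open and $\overline D$ is closed, $\rho$ is continuous. Hence $A=\{\rho=\infty\}$, and
$$\lambda v\longmapsto\frac{\arctan\lambda}{\arctan\rho(v)}\,v$$
is the required homeomorphism.

(b) Suppose that $v,v'\in A$ make an angle $\theta>0$. They are not opposite, since $D$ contains no complete geodesic. Let $R_k$ be the distance from $o$ to the segment $[kv,kv']\subset D$. The geodesic triangle with vertices $o,kv,kv'$ contains a sector of angle $\theta$ and radius $R_k$, whose area is at least $\theta R_k^2/2$. By Gauss–Bonnet and the negative upper bound on $\kappa$, the areas of geodesic triangles are bounded. So $R_k$ is bounded, and a subsequence of the segments converges to a complete geodesic in $\overline D$, a contradiction. ∎

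## 5. Proof of the theorem

Suppose first that there is no fold point. Then $\Sigma$ is a single sheet. By Lemma 3(a) it is a Killing graph over a convex domain, and by Lemma 4(a) it is homeomorphic to $\mathbb R^2$. By (2), the preimage under $f$ of a compact set is bounded in $\Sigma$. It is also closed, hence compact by completeness. So $f$ is a proper embedding.

Now suppose that there is a fold point. By Lemma 2(b), it lies in the closures of a sheet $U_1$ with $\nu>0$ and a sheet $U_2$ with $\nu<0$. Let $\Omega_i,\sigma_i,u_i$ be given by Lemma 3, and put
$$\Gamma=\overline{U_1}\cap\overline{U_2},\qquad w=u_2-u_1,\qquad D=\{x\in\Omega_1\cap\Omega_2:\ w(x)>0\}.$$
The set $\Gamma$ is nonempty and consists of fold points. For $q\in\Gamma$, let $W_q$ be the chart of Lemma 2(b). Its halves $\{t<0\}$ and $\{t>0\}$ are connected, contain no fold point, and meet $U_1$ and $U_2$ respectively. So they lie in these sheets. Thus, for $(s,t)\in W_q$ with $t>0$,
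$$(s,t^2)\in D,\qquad\sigma_1(s,t^2)=(s,-t),\qquad\sigma_2(s,t^2)=(s,t). \tag{3}$$

**Step 1. The function $w$ is strictly concave, and $D$ is convex.**

Let $\gamma$ be a nonconstant geodesic in the convex set $\Omega_1\cap\Omega_2$. Apply Lemma 1 to $\sigma_i\circ\gamma$, with $a_i=(u_i\circ\gamma)'+\omega(\gamma')$. The terms in $\omega$ cancel, and
$$(w\circ\gamma)''=a_2'-a_1'<0 .$$
Hence the open set $D$ is convex. It is nonempty by (3).

**Step 2. The maps $\sigma_i|_D$ extend continuously to $\overline D$.**

Add the inequalities (2) for the two sheets. For $x\in D$ this gives
$$d_\Sigma(p,\sigma_1(x))+d_\Sigma(p,\sigma_2(x))\le C_1(x)+C_2(x)-w(x)\le C_1(x)+C_2(x).$$
So each $\sigma_i$ maps bounded subsets of $D$ to relatively compact subsets of $\Sigma$.

Let $y\in\overline D$. The sets $D_\varepsilon=\{x\in D:d(x,y)<\varepsilon\}$ are convex. Hence the sets $\overline{\sigma_i(D_\varepsilon)}$ are nonempty, nested, compact and connected. Their intersection is therefore a nonempty connected subset of the discrete set $P^{-1}(y)$, that is, a single point. By compactness, $\sigma_i(x)$ tends to this point as $x\to y$ in $D$.

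We obtain continuous maps $\sigma_i:\overline D\to\overline{U_i}$ with $P\circ\sigma_i=\mathrm{id}$. By continuity, the two formulas in (3) also hold at $t=0$.

**Step 3. The set $\overline D$ has at most one ideal point, and $\partial D$ is connected.**

Suppose that $\overline D$ contains a complete geodesic $\gamma$. By Lemma 2(a), the lifts $\sigma_i\circ\gamma$ contain no fold point, so they lie in $U_i$. Hence $\gamma$ lies in $\Omega_1\cap\Omega_2$. Then $w\circ\gamma$ is a nonnegative strictly concave function on $\mathbb R$, which is impossible.

By Lemma 4, the set $A$ of ideal points of $\overline D$ has at most one element, and $\partial D\cong S^1\setminus A$ is connected.

**Step 4. The maps $\sigma_1$ and $\sigma_2$ agree on $\partial D$.**

Let $E=\{y\in\overline D:\sigma_1(y)=\sigma_2(y)\}$. This is a closed subset of $\partial D$, because $w>0$ on $D$. For each $q\in\Gamma$, the formulas in (3) show that $E$ contains the points $(s,0)$ of $P(W_q)$. In particular, $E$ is nonempty.

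Let $y\in E$. Then $q=\sigma_1(y)=\sigma_2(y)$ lies in $\Gamma$. If $y'\in\partial D$ is close to $y$, then $\sigma_1(y')\in W_q$, so $y'=(s,t^2)$ for some $(s,t)\in W_q$. Since $y'\notin D$, (3) forces $t=0$, and so $y'\in E$. Thus $E$ is open in $\partial D$, and Step 3 gives $E=\partial D$.

**Step 5. Conclusion.**

Let $K=\sigma_1(\overline D)\cup\sigma_2(\overline D)$. Each $\sigma_i(\overline D)$ is closed in $\Sigma$: if $\sigma_i(x_k)\to q$, then $x_k\to P(q)$ and $q=\sigma_i(P(q))$. The set $K$ is also open. Indeed, the sets $\sigma_i(D)$ are open, and every other point $q\in K$ lies in $\Gamma$ by Step 4, so $W_q\subset K$ by (3). Since $\Sigma$ is connected,
$$\Sigma=\sigma_1(\overline D)\cup\sigma_2(\overline D).$$
Thus $\Sigma$ consists of two closed copies of $\overline D$, glued exactly along $\partial D$. All the assertions follow from this description.

- **Proper embedding.** The map $f$ is injective, since $u_1<u_2$ on $D$ and $\sigma_1=\sigma_2$ on $\partial D$. For compact $Q\subset B$, the set $P^{-1}(Q)=\sigma_1(Q\cap\overline D)\cup\sigma_2(Q\cap\overline D)$ is compact. So $P$ is proper, and $f$ is a proper embedding.

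- **Topology.** By Lemma 4(a), $\Sigma$ is homeomorphic to two copies of $\Delta\setminus A$ glued along $S^1\setminus A$, that is, to $\mathbb S^2\setminus A$. This is a sphere if $A=\emptyset$ and a plane if $A=\{\theta_0\}$.

- **Simple end.** Suppose $A=\{\theta_0\}$. Then $\theta_0$ is the only ideal point of $P(\Sigma)=\overline D$. A complete geodesic $\alpha$ with neither endpoint at $\theta_0$ therefore meets $\overline D$ in a closed bounded set. Since $P$ is proper, $P^{-1}(\alpha)$ is compact or empty.

This proves the theorem. ∎

## 6. Two extensions

**Nonpositive curvature.** The negative upper bound on $\kappa$ was used only in Lemma 4(b). Suppose only that $\kappa\le0$, and that $\overline D$ contains no complete geodesic. Then $S^1\setminus A$ is nonempty, and we claim that it is connected.

If not, choose $e,e'$ in different components, and choose $v,v'\in A$, one in each arc between $e$ and $e'$. The two rays from $o$ in the directions $e,e'$ separate $kv$ from $kv'$, and they meet $\overline D$ in a compact set. All the segments $[kv,kv']$ meet this compact set. So a subsequence converges to a complete geodesic in $\overline D$, a contradiction.

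Hence $\partial D$ is connected, and $A$ is empty, a point or a closed arc. Section 5 then shows that $\Sigma$ is properly embedded. It is a graph over a convex domain if there is no fold point. Otherwise it is homeomorphic to $\mathbb S^2\setminus A$, which is a sphere or a plane. This is [ER, Theorem 3.10], which covers the Heisenberg group.

**Higher dimensions.** Let $B$ be complete and simply connected, of dimension $n\ge2$, with sectional curvature bounded above by a negative constant. Let $\Sigma$ be a hypersurface, and read $|\tau|$ as the operator norm of $\bar\nabla\xi$. In Lemma 2, let $s$ stand for $n-1$ coordinates, and in Lemma 4 replace $S^1$ by $S^{n-1}$.

The bound on $R_k$ in Lemma 4(b) now follows from the visibility property of such manifolds [EON]: geodesic segments that subtend an angle at least $\theta>0$ at $o$ pass within a bounded distance of $o$. Since $S^{n-1}$ minus at most one point is connected, the rest of the proof is unchanged. The theorem therefore holds with $\mathbb S^n$ and $\mathbb R^n$ in place of $\mathbb S^2$ and $\mathbb R^2$. In the simple-end case, $P$ is proper and its image has a single ideal point. For $M=\mathbb H^n\times\mathbb R$ this gives the main theorem of [OS].
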